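\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short proof of a fractional bound for a generalization of Tuza's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given an $r$-uniform hypergraph $H$, write $\nu^{(r-1)}(H)$ for the largest number of edges no two of which have $r-1$ common vertices, and $\tau^{*(r-1)}(H)$ for the least total weight that can be placed on the $(r-1)$-sets so that each edge contains weight at least~$1$. Motivated by the Aharoni--Zerbib generalization of Tuza's conjecture, Basit, McGinnis, Simmons, Sinnwell and Zerbib bounded the ratio of these parameters by slightly less than $\frac34 r$. Wang recently obtained the sharp inequality
\[ \tau^{*(r-1)}(H)\le \frac{r+1}{2}\,\nu^{(r-1)}(H). \]
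We give a simpler proof of this inequality, and hence of the earlier bound. The cover is an explicit average over orderings of the edges, and it is verified by transposing two edges. No linear programming duality, structural lemma or case analysis is needed.
\end{abstract}

\section{Introduction}

\subsection{Definitions}

An \emph{$r$-graph} $H$ is a nonempty family of $r$-element subsets, called \emph{edges}, of a finite set $V(H)$. A subfamily of $H$ is an \emph{$m$-matching} if no $m$-set lies in two of its edges, and $\nu^{(m)}(H)$ is the largest size of such a subfamily. A family of $m$-sets is an \emph{$m$-cover} if each edge contains one of them, and $\tau^{(m)}(H)$ is the smallest size of such a family.

For a function $t:\binom{V(H)}{m}\to\mathbb R_{\ge0}$, the \emph{size} $|t|$ is the sum of its values, and the \emph{weight} of an edge $f$ is
\[ t(f)=\sum_{x\in\binom{f}{m}}t(x). \]
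We call $t$ a \emph{fractional $m$-cover} if all edges have weight at least $1$. The smallest size of a fractional $m$-cover is denoted by $\tau^{*(m)}(H)$. These parameters satisfy $\nu^{(m)}(H)\le\tau^{*(m)}(H)\le\tau^{(m)}(H)$.

\subsection{Tuza's conjecture and its generalizations}

Tuza~\cite{tuza90} conjectured that $\tau^{(2)}(H)\le2\nu^{(2)}(H)$ whenever $H$ is the family of triangles of a graph. Haxell~\cite{haxell99} proved this with $\frac{66}{23}$ in place of $2$, and her constant has recently been lowered (see e.g.~\cite{wang26b,yi26}). The following extension to all uniformities was put forward by Aharoni and Zerbib.

\begin{conjecture}[Aharoni--Zerbib~\cite{az20}]
\label{conj:az}
If $H$ is an $r$-graph with $r\ge3$, then
\[ \tau^{(r-1)}(H)\le\left\lceil\frac{r+1}{2}\right\rceil\nu^{(r-1)}(H). \]
\end{conjecture}

Parker~\cite{parker25} confirmed Conjecture~\ref{conj:az} when $\nu^{(r-1)}(H)\le3$. Its relaxation to fractional covers concerns the case $m=r-1$ of the function
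\[ h^*(r,m)=\sup\left\{\frac{\tau^{*(m)}(H)}{\nu^{(m)}(H)} : H\text{ is an $r$-graph}\right\}. \]
Krivelevich~\cite{krivelevich95} proved the relaxation for the triangles of a graph. Aharoni and Zerbib~\cite{az20} deduced $h^*(r,r-1)\le r-1$ for $r\ge 3$ from a theorem of F\"uredi~\cite{furedi81}. Basit, McGinnis, Simmons, Sinnwell and Zerbib then gave a new proof of $h^*(3,2)=2$, showed that $h^*(4,3)\le\frac83$, and obtained the following as their main result.

\begin{theorem}[Basit et al.~\cite{bmssz22}]
\label{thm:bmssz}
If $r\ge5$, then
\[ h^*(r,r-1)\le\begin{cases}
\frac34r-\frac{r}{4(r+1)}&\text{if $r$ is even,}\\[2pt]
\frac34r-\frac{r}{4(r+2)}&\text{if $r$ is odd.}
\end{cases} \]
\end{theorem}

The exact value was found by Wang, with a much shorter argument.

\begin{theorem}[Wang~\cite{wang26}]
\label{thm:sharp}
If $r\ge2$, then $h^*(r,r-1)=\frac{r+1}{2}$.
\end{theorem}

\subsection{Our results and organization of the paper}

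Our contribution is a direct proof of Theorem~\ref{thm:sharp}. Theorem~\ref{thm:bmssz} and the results of~\cite{bmssz22} for $r=3,4$ follow at once.

Both earlier proofs fix one maximum $(r-1)$-matching and study, for each of its edges $e$, the whole family of edges that could replace $e$. In~\cite{bmssz22} this leads to five classes of matching edges and a series of lemmas on the edges that join them. Wang's proof, the simplest one we know of, passes by linear programming duality to a fractional matching $y$ and selects, among the maximum $(r-1)$-matchings, one of greatest $y$-weight. It then combines a weighted double count with a lemma bounding the $y$-weight of each family of replacements. That lemma rests on two exchange arguments and a description of the members of the family.

We use all maximum $(r-1)$-matchings at once, and only one replacement for each matching edge. This removes the duality theorem, the second extremal choice and the lemma on the family of replacements. What remains is one exchange, together with the fact that an $r$-set is the union of any two of its $(r-1)$-subsets. The resulting cover is explicit, although we do not claim that it can be computed efficiently.

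Several ingredients come from earlier work. Placing weight $\frac12$ on the $(r-1)$-subsets of the matching edges, and raising one subset of an edge to weight $1$, is a device from~\cite{az20} that is also used in~\cite{bmssz22}. Exchanging a matching edge for a replacement, so that its surplus pays for $r-1$ other edges, is done on the dual side in~\cite{wang26}. The idea of averaging uniformly over all maximum independent sets is taken from the proof of the fractional version of Reed's conjecture in Molloy and Reed~\cite[Chapter~21]{mr02}. No result from these works is assumed.

Section~\ref{sec:prelim} introduces the orderings over which we average, and Section~\ref{sec:proofs} contains the proofs.

\section{\texorpdfstring{The case $m=r-1$}{The case m = r - 1}}

\subsection{Preliminaries}
\label{sec:prelim}

Let $H$ be an $r$-graph with $r\ge2$, and put $k=\nu^{(r-1)}(H)$. The \emph{faces} of an edge are its $r$ subsets of size $r-1$. From now on \emph{matching} means $(r-1)$-matching, that is, a set of edges no two of which share a face. We use $+$ and $-$ for adding and removing a single edge.

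An ordering $\sigma$ of all the edges of $H$ is \emph{admissible} if its first $k$ edges form a matching, which we denote by $M_\sigma$. The \emph{substitute} of $e\in M_\sigma$ is the first edge $g\notin M_\sigma$ for which $M_\sigma-e+g$ is a matching, if there is such an edge.

Since $M_\sigma$ cannot be enlarged, every edge of $H$ shares a face with some edge of $M_\sigma$. For the substitute $g$ of $e$, that edge can only be $e$. So $e\cap g$ is a face of $e$, and $|e\cup g|=r+1$.

\subsection{Proofs of Theorems~\ref{thm:bmssz} and~\ref{thm:sharp}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For an admissible ordering $\sigma$ and an $(r-1)$-set $x$, put
\[ t_\sigma(x)=\begin{cases}
1&\text{if $x$ is the common face of an edge of $M_\sigma$ and its substitute,}\\
\frac12&\text{if $x$ is any other face of an edge of $M_\sigma$,}\\
0&\text{otherwise.}
\end{cases} \]
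An edge of $M_\sigma$ has weight $\frac{r+1}{2}$ if it has a substitute, and $\frac r2$ if not. Hence the average $t$ of the functions $t_\sigma$ over all admissible orderings has size at most $\frac{r+1}{2}k$. We show that $t$ is a fractional $(r-1)$-cover.

Fix $f\in H$. Call $\sigma$ \emph{light} if $t_\sigma(f)<1$, and \emph{heavy} if $f$ belongs to $M_\sigma$ and has a substitute.

Let $\sigma$ be light. Then exactly one face of $f$ has positive weight, and this weight is $\frac12$. So $f\notin M_\sigma$, and $f$ shares a face with exactly one $e\in M_\sigma$. Thus $M_\sigma-e+f$ is a matching, and $e$ has a substitute $g$. The faces $e\cap f$ and $e\cap g$ have weights $\frac12$ and $1$, so they are distinct and their union is $e$. Therefore
\begin{equation}
\label{eq:key}
e,f,g\text{ are distinct}\qquad\text{and}\qquad e\subset f\cup g.
\end{equation}

Transpose $e$ and $f$ in $\sigma$. The new ordering $\sigma'$ is admissible, with $M_{\sigma'}-f=M_\sigma-e$. As $g$ precedes $f$ in $\sigma$, the two orderings agree from position $k+1$ up to and including $g$. Hence $g$ is the substitute of $f$ in $\sigma'$, and $\sigma'$ is heavy.

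In particular $\sigma'$ determines $g$, and $|f\cup g|=r+1$. By~\eqref{eq:key}, this leaves at most $r-1$ possibilities for $e$, and so for $\sigma$. Thus, if there are $a$ heavy and $b$ light orderings, then $b\le(r-1)a$, and
\[ \sum_\sigma\bigl(t_\sigma(f)-1\bigr)\ \ge\ \frac{r-1}{2}\,a-\frac12\,b\ \ge\ 0. \]
So $t(f)\ge1$, which proves the upper bound.

For the lower bound we take $H=\binom{[r+1]}{r}$, as in~\cite{bmssz22}. Any two edges share a face, so $k=1$. Each $(r-1)$-set lies in exactly two of the $r+1$ edges, so every fractional $(r-1)$-cover $t$ has $2|t|=\sum_{f\in H}t(f)\ge r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bmssz}]
Both expressions in the statement exceed $\frac{3r-1}{4}$, which is at least $\frac{r+1}{2}$ for every $r\ge3$.
\end{proof}

\end{document}
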